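# A short proof of the Haddad–Leung–Sabuncu theorem on early primes in a progression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haddad, Leung and Sabuncu proved that, for every sufficiently large $q$, some residue class modulo $q$ contains $m$ primes of size $O(qe^{3.8075m})$. We give a short proof of this theorem and of its counting version from the same equidistribution input. The sieve weight is built from local functions whose correlations are all nonnegative. Two elementary inequalities then replace the asymptotic evaluation of the Maynard–Tao sieve.

## 1. Introduction

Let $p_m(q,a)$ be the $m$-th least prime congruent to $a$ modulo $q$, or $\infty$ if there is none.

**Theorem 1** (Haddad–Leung–Sabuncu [HLS, Theorem 1.1]). *There is an absolute constant $C$ such that, for $m\ge2$ and $q$ sufficiently large in terms of $m$,*
$$\min_{a \bmod q}p_m(q,a)\le Cq\,e^{3.8075m}.$$

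As noted in [HLS], Maynard's work [M2] gives this with an unspecified constant in the exponent, and optimising his proof gives any constant greater than $4$. The value $3.8075$ matches Stadlmann's record for bounded intervals containing many primes [S1], [S2], which improved on Maynard [M1], Polymath [P] and Baker–Irving [BI]. I know of no earlier proof of Theorem 1 other than that in [HLS].

### The input

Let $0<\theta<1$ and $0<\beta\le1$. We say that $H(\theta,\beta)$ holds if there are $\delta>0$ and, for all large real $x$, functions $\rho=\rho_x:\mathbb Z\to\mathbb R$ with the following properties.

* **(H1)** The function $\rho$ is bounded uniformly in $x$, and $\rho(n)\le 1_{n\text{ prime}}$. It vanishes unless $n\in[x,2x]$ and $n$ has no prime factor $\le x^\delta$.
* **(H2)** $M:=\sum_n\rho(n)\ge(\beta-o(1))x/\log x$.
* **(H3)** Put $\Delta(d,u)=\sum_{n\equiv u\,(d)}\rho(n)-M/\varphi(d)$. For every $A>0$, uniformly in $u\in\mathbb Z$,
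$$\sum_d|\Delta(d,u)|\ll_A x(\log x)^{-A},$$
where $d\le x^\theta$ runs over squarefree integers coprime to $u$ with no prime factor above $x^\delta$.

**Stadlmann's theorem** ([S1, §§2 and 4]). *$H(\theta,0.99998)$ holds for every $\theta<0.5253$.*

Her $\rho$ is the prime indicator minus two sums that count factorisations into five factors free of primes below $x^{0.19038}$. It is therefore bounded. The condition $(n,d)=1$ in her definition of the discrepancy is automatic once $\delta<0.19$.

This statement concerns a single sequence and involves neither $q$, $m$ nor tuples of primes. It is also the source of the exponent in [HLS], and I do not simplify its proof. Apart from it, we use only the estimates of Chebyshev and Mertens and the divisor bound $\tau(n)=n^{o(1)}$.

**Theorem 2.** *Assume $H(\theta,\beta)$ and let $c>2/(\theta\beta)$. There is a constant $C$, independent of $m$ and $q$, such that for $m\ge2$ and $q$ sufficiently large in terms of $m$,*
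$$\#\{a\bmod q:\ p_m(q,a)\le Cqe^{cm}\}\gg_m q(\log q)^{-Ce^{cm}}.$$

Since $2/(0.5253\cdot0.99998)=3.80742\ldots$, this gives Theorem 1 and its counting version [HLS, Corollary 2.1]. It also contains the general result [HLS, Theorem 2.1], whose hypothesis implies $H(\theta',\beta)$ for all $\theta'<\theta$. With the Bombieri–Vinogradov theorem as input, it gives every $c>4$.

### What is new

The proof in [HLS] quotes or adapts five substantial arguments from [P] and [S1]. We need none of them.

| Used in [HLS] | Replacement here |
|---|---|
| Fourier-analytic evaluation of sieve sums [P, Lemma 30] | Two inequalities from a computation modulo $p$ (Lemma 1) |
| Variational bound on a truncated simplex [P, Theorem 40] | Chebyshev's inequality and symmetry, applied directly to integers (Lemma 2) |
| Approximation by smooth tensor products [P, proof of Theorem 22] | Not needed, since Lemma 1 allows sharp cutoffs |
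| Almost-primality estimate [P, Proposition 14], for the count | Hölder's inequality (§6) |
| Rerunning Stadlmann's proof on every interval $(\ell q,(\ell+1)q]$ | One interval $[x,2x]$, so her theorem applies as stated |

Theorem 2 also has weaker hypotheses than [HLS, Theorem 2.1]. It needs the minorant only on dyadic intervals, and it places no condition on how $\delta$ depends on $\theta$.

Several ideas are borrowed. The weighted pigeonhole argument is from [GPY]. Multidimensional weights are due to Maynard and Tao, and the reciprocal profile with a second-moment argument is from [M1, §7]. Minorants were brought into the problem in [BI]. The averaging over residue classes in Lemma 3 is as in [P] and [HLS], and the divisor splitting in §6 is in the spirit of Landreau [L].

Writing sieve weights in terms of mean-zero local functions goes back to Selberg. Such weights, with coefficients $1/\log r$, appear in the 2026 construction of long prime gaps, which to my knowledge is due to OpenAI; see Radomskii's account [R, §3]. The local functions used there have negative cross-correlations. The main simplification here comes from a different choice, (4) below.

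## 2. Set-up

Decrease $\delta$ so that $\theta+2\delta\le1$. Choose $\sigma$ with $1/(c\beta)<\sigma<\theta/2$, and then $\varepsilon\in(0,1)$ so small that
$$2(1+\varepsilon)\sigma<\theta,\qquad \kappa:=(1-\varepsilon)^4c\beta\sigma-\frac{1+\varepsilon}{1-\varepsilon}>0. \tag{1}$$
Since $p_m(q,a)$ is nondecreasing in $m$, we may assume, at the cost of enlarging $C$, that $m$ is large in terms of these parameters. Put
$$L=cm,\qquad \eta=\delta e^{-L},\qquad K=\frac1\eta-\frac1\delta=\frac{e^L-1}{\delta},\qquad k=\Big\lfloor\frac{\sigma K}{L}\Big\rfloor\ge3 .$$
Let $h_1<\dots<h_k$ be the first $k$ primes exceeding $k$. Chebyshev's bound gives $h_k=O(k\log k)$, so
$$k<h_k\le C_0e^{cm} \tag{2}$$
with $C_0$ independent of $m$.

From now on $m$ is fixed and $q\to\infty$. Implied constants may depend on everything chosen so far, but not on $q$. Put
$$x=qh_k/\varepsilon,\qquad I=[(1-\varepsilon)x,\,2x],\qquad R=x^{(1+\varepsilon)\sigma},\qquad \Pi(n)=\prod_{i=1}^k(n+qh_i).$$
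With $w=\log\log x$, let
$$W=\prod_{p\le w,\ p\nmid q}p,\qquad P=\prod_{w<p\le x^\delta,\ p\nmid q}p,\qquad V=\frac{\varphi(qW)}{qW}.$$
Then $W\le(\log x)^2$, $V\gg1/\log x$ and $WR^2\le x^\theta$. As $w>h_k$, the $k$ roots $-qh_i$ of $\Pi$ are distinct modulo every $p\mid P$.

Fix $b$ with $(\Pi(b),W)=1$. This is possible: modulo a prime $p\mid W$, take $b\equiv0$ if $p\le k$, and any non-root of $\Pi$ if $p>k$.

We write $\omega(d)$ for the number of prime factors of a squarefree $d$. By Möbius inversion, if $J$ is an interval and $(d,Q)=1$, then
$$\#\{n\in J:\ n\equiv v\ (d),\ (n,Q)=1\}=\frac{|J|}{d}\,\frac{\varphi(Q)}{Q}+O(\tau(Q)). \tag{3}$$

## 3. Two inequalities

For $p\mid P$ and $1\le i\le k$, define
$$\psi_{p,i}(n)=\frac{1_{p\nmid\Pi(n)}}{p-k}-1_{p\mid n+qh_i}. \tag{4}$$
This function equals $-1$ at the $i$-th root of $\Pi$ and **vanishes at the other roots**.

For a tuple $r=(r_1,\dots,r_k)$ of positive integers, write $|r|=r_1\cdots r_k$. Let $\mathcal R$ be the set of tuples for which $|r|$ divides $P$. For $r\in\mathcal R$, put
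$$\psi_r=\prod_{i=1}^k\prod_{p\mid r_i}\psi_{p,i}.$$
Let $\langle\cdot\rangle$ be the average over all $n\bmod P$, and let $\langle\cdot\rangle_j$ be the average over those $n\bmod P$ with $(n+qh_j,P)=1$.

**Lemma 1.** *Let $y_r\ge0$ be arbitrary coefficients supported on $\mathcal R$, and let $f=\sum_r y_r\psi_r$. Then*
$$\langle f^2\rangle\le\sum_r\frac{y_r^2}{|r|}\prod_{p\mid\,|r|}\Big(1-\frac kp\Big)^{-1},\qquad
\langle f^2\rangle_j\ge\sum_{(r_i)_{i\ne j}}\frac1{\prod_{i\ne j}r_i}\Big(\sum_{r_j}\frac{y_r}{r_j}\Big)^2 .$$

*Proof.* By the Chinese remainder theorem, $\langle\psi_r\psi_{r'}\rangle$ and $\langle\psi_r\psi_{r'}\rangle_j$ are products of averages modulo primes. From (4),
$$\sum_{n\bmod p}\psi_{p,i}(n)=0,\qquad \sum_{n\bmod p}\psi_{p,i}(n)\psi_{p,l}(n)=1_{i=l}+\frac1{p-k}. \tag{5}$$
Hence $\langle\psi_r\psi_{r'}\rangle$ is nonnegative, and it vanishes unless $|r'|=|r|$. A tuple $r'$ with $|r'|=|r|$ is obtained by assigning each prime factor of $|r|$ to one of the $k$ coordinates. Therefore
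$$\sum_{r'}\langle\psi_r\psi_{r'}\rangle=\prod_{p\mid\,|r|}\frac1p\Big(1+\frac k{p-k}\Big)=\prod_{p\mid\,|r|}\frac1{p-k}.$$
The first inequality follows from $y_ry_{r'}\le(y_r^2+y_{r'}^2)/2$.

Deleting the class $n\equiv-qh_j$ changes only two of the sums in (5): $\sum\psi_{p,j}$ becomes $1$, and $\sum\psi_{p,j}^2$ becomes $1/(p-k)$. So every $\langle\psi_r\psi_{r'}\rangle_j$ is nonnegative too. We may therefore keep only the pairs with $r_i=r'_i$ for all $i\ne j$. For such a pair, the local average at $p$ is

* at least $1/(p-1)$ if $p\mid r_i$ for some $i\neq j$;
* $1/(p-1)$ if $p$ divides exactly one of $r_j,r'_j$;
* $1/((p-1)(p-k))$ if $p$ divides both;
* $1$ otherwise.

Thus $\langle\psi_r\psi_{r'}\rangle_j\ge1/(r_jr'_j\prod_{i\ne j}r_i)$, which gives the second inequality. ∎

## 4. The coefficients

Let $\mathcal N$ be the set of integers in $(x^\eta,x^\delta]$ coprime to $qW$. For $\nu=0,1,2$, partial summation from (3) gives
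$$\sum_{t\in\mathcal N}\frac1{t\log^2t}\Big(\frac{\log t}{\log x}\Big)^{\nu}\sim\frac V{\log x}\int_\eta^\delta u^{\nu-2}\,du, \tag{6}$$
since the error is $O(\tau(qW)x^{-\eta})$. The three integrals are $K$, $L$ and $\delta-\eta$. In particular,
$$Z:=\sum_{t\in\mathcal N}\frac1{t\log^2t}\sim\frac{VK}{\log x}.$$

For $r\in\mathcal N^k$, put $T=\log|r|/\log x$. Let $G$ be the set of $r\in\mathcal N^k$ such that
$$|T-\sigma|\le\varepsilon\sigma,\qquad |r|\text{ is squarefree},\qquad \sum_{p\mid\,|r|}\frac kp\le\varepsilon. \tag{7}$$
Every $r\in G$ lies in $\mathcal R$ and has $|r|\le R$. Our sieve weight is $f^2$, where
$$f=\sum_{r\in G}\frac{\psi_r}{\log r_1\cdots\log r_k}.$$

**Lemma 2.** *We have*
$$\langle f^2\rangle\le\frac{Z^k}{1-\varepsilon},\qquad \sum_{j=1}^k\langle f^2\rangle_j\ge\big((1-\varepsilon)^4\sigma L-o(1)\big)Z^kV\log x .$$

*Proof.* Choose $r_1,\dots,r_k$ independently from $\mathcal N$, with $\Pr(r_i=t)=1/(Zt\log^2t)$. We first show that $\Pr(G)\ge1-\varepsilon$.

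By (6), $T$ has mean $kL/K+o(1)$ and variance at most $k\delta/K+o(1)$. The choice of $k$ therefore gives
$$\mathbb E(T-\sigma)^2\le 1/L+(L/K)^2+o(1).$$
As $m$ is large, Chebyshev's inequality shows that the first condition in (7) fails with probability at most $\varepsilon/2$.

For every $d\geq 1$, Mertens' estimate gives
$$\Pr(d\mid r_i)\le\frac1{dZ(\eta\log x)^2}\prod_{p\le x,\ p\nmid qW}\Big(1-\frac1p\Big)^{-1}\ll\frac{V}{dZ\log x}\ll\frac1d.$$
By independence, $|r|$ is divisible by $p$ with probability $O(1/p)$, and by $p^2$ with probability $O(1/p^2)$. All its prime factors exceed $w$. By the union bound and Markov's inequality, the other two conditions in (7) fail with probability $O(\sum_{p>w}p^{-2})=o(1)$. So $\Pr(G)\ge1-\varepsilon$.

Now apply Lemma 1 with $y_r=1_G(r)/\prod_i\log r_i$. On $G$ we have $\prod_{p\mid\,|r|}(1-k/p)\ge1-\varepsilon$, which gives the first claim.

Write $\mathbb E_{r_j}$ for expectation over $r_j$ alone. The second inequality of Lemma 1, followed by Cauchy–Schwarz, gives
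$$\langle f^2\rangle_j\ge Z^{k+1}\,\mathbb E\Big[\big(\mathbb E_{r_j}[1_G\log r_j]\big)^2\Big]\ge Z^{k+1}\big(\mathbb E[1_G\log r_j]\big)^2 .$$
Since $G$ is symmetric in the coordinates,
$$\mathbb E[1_G\log r_j]=\frac{\log x}k\,\mathbb E[1_GT]\ge\frac{(1-\varepsilon)^2\sigma\log x}k.$$
Sum over $j$, and use $Z\log x\sim VK$ and $\sigma K/k\ge L$. ∎

## 5. From averages to sums

Define
$$S_0=\sum_{\substack{n\in I,\ (n,q)=1\\ n\equiv b\ (W)}}f(n)^2,\qquad S_j=\sum_{\substack{n\in\mathbb Z\\ n\equiv b\ (W)}}\rho(n+qh_j)f(n)^2\quad(1\le j\le k).$$
Each $S_j$ runs over the whole support of $\rho$. This is why one dyadic interval suffices.

**Lemma 3.** *For every $A>0$,*
$$S_0=\frac{(1+\varepsilon)xV}{\varphi(W)}\langle f^2\rangle+O_A\Big(\frac x{\log^Ax}\Big),\qquad S_j=\frac M{\varphi(W)}\langle f^2\rangle_j+O_A\Big(\frac x{\log^Ax}\Big).$$

*Proof.* Call $v\bmod D$ a *root class* if $D\mid P$ and $D\mid\Pi(v)$. There are $k^{\omega(D)}$ root classes modulo each $D\mid P$. Below, $v$ runs over these classes.

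With $e_{p,i}=1_{p\mid n+qh_i}$, we have
$$\psi_{p,i}=\frac{1-e_{p,1}-\dots-e_{p,k}}{p-k}-e_{p,i}.$$
Multiplying out expresses $\psi_r$ as a combination of indicators of root classes to moduli dividing $|r|$.

Each of $1,e_{p,1},\dots,e_{p,k}$ occurs in the list $1,\psi_{p,1},\dots,\psi_{p,k}$ with coefficients whose absolute values total $1+k/(p-k)$. So the absolute coefficients of a given root class, summed over all $r\in\mathcal R$, total
$$\prod_{p\mid P}\Big(1+\frac k{p-k}\Big)\ll(\log x)^k.$$
Since $y_r\le(\eta\log x)^{-k}$, it follows that
$$f(n)=\sum_{D\mid P,\ D\le R}\ \sum_v\lambda(D,v)1_{n\equiv v\,(D)},\qquad\lambda(D,v)\ll1. \tag{8}$$
Two root classes are either disjoint or intersect in a root class. A root class modulo $D$ arises in this way from $3^{\omega(D)}$ ordered pairs. Hence
$$f(n)^2=\sum_{D\mid P,\ D\le R^2}\ \sum_v\Lambda(D,v)1_{n\equiv v\,(D)},\qquad\Lambda(D,v)\ll3^{\omega(D)}. \tag{9}$$

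*The sum $S_0$.* Insert (9) and apply (3) with $d=WD$ and $Q=q$. We have $\langle1_{n\equiv v\,(D)}\rangle=1/D$ and $\varphi(q)/(qW)=V/\varphi(W)$, so the main term is as stated. The error is
$$\ll\tau(q)\sum_{D\mid P,\ D\le R^2}(3k)^{\omega(D)}\le x^{\theta+o(1)}.$$

*The sum $S_j$.* By (H1), a class with $(v+qh_j,D)>1$ contributes nothing to $S_j$. It also contributes nothing to $\langle f^2\rangle_j$. For each of the other $(k-1)^{\omega(D)}$ classes we have $\langle1_{n\equiv v\,(D)}\rangle_j=1/\varphi(D)$. Replacing the corresponding sum of $\rho$ by $M/\varphi(WD)$ therefore gives the stated main term.

To bound the error, choose $u\bmod WP$ uniformly at random subject to
$$u\equiv b\ (W),\qquad P\mid\Pi(u),\qquad (u+qh_j,P)=1.$$
Modulo each $D\mid P$, it is uniform on those $(k-1)^{\omega(D)}$ classes. The error is thus at most a constant times the expectation of
$$\sum_{D\mid P,\ D\le R^2}(3k)^{\omega(D)}\,|\Delta(WD,u+qh_j)|.$$
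Since $\rho$ is bounded, $\Delta(WD,\cdot)\ll x/\varphi(D)$. By Cauchy–Schwarz, the last sum is
$$\ll\Big(x\sum_{D\mid P}\frac{(9k^2)^{\omega(D)}}{\varphi(D)}\Big)^{1/2}\Big(\sum_{D\mid P,\ D\le R^2}|\Delta(WD,u+qh_j)|\Big)^{1/2}.$$
The first bracket is $O(x(\log x)^{9k^2})$. The moduli $WD$ are squarefree, at most $x^\theta$, coprime to $u+qh_j$, and have no prime factor above $x^\delta$. By (H3), the second bracket is $O_B(x(\log x)^{-B})$ for every $B$, uniformly in $u$. Take $B=2A+9k^2$. ∎

## 6. Proof of the theorems

**Existence.** Let $N(n)$ be the number of $j$ for which $n+qh_j$ is a prime in $[x,2x]$, and let $\mathcal E=\{n:N(n)\ge m\}$. By (2), every $n\in\mathcal E$ satisfies
$$p_m(q,n)\le2x\le(2C_0/\varepsilon)\,qe^{cm}. \tag{10}$$

By (H1), $\sum_j\rho(n+qh_j)\le N(n)$. If $N(n)>0$, then $n\in I$ because $qh_k=\varepsilon x$, and $(n,q)=1$ because $x>q$. Therefore
$$\sum_{j=1}^kS_j\le mS_0+k\sum_{n\in\mathcal E}f(n)^2 .$$

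Put $U=xVZ^k/\varphi(W)$, so that $U\gg x(\log x)^{-2k-3}$. Lemmas 2 and 3, together with (H2), give
$$S_0\le\Big(\frac{1+\varepsilon}{1-\varepsilon}+o(1)\Big)U,\qquad\sum_{j=1}^kS_j\ge\big((1-\varepsilon)^4\beta\sigma cm-o(1)\big)U.$$
By (1),
$$k\sum_{n\in\mathcal E}f(n)^2\ge(\kappa m-o(1))U\gg x(\log x)^{-3k}. \tag{11}$$
So $\mathcal E$ is nonempty. With (10) and Stadlmann's theorem, **this proves Theorem 1.** ∎

**Counting.** Let $d_Y(n)$ be the number of divisors of $(\Pi(n),P)$ that are at most $Y$. By (8), $f(n)\ll d_R(n)$.

Put $Y=x^{2\delta}$ and $s=\lceil1/\delta\rceil$. Every $D\mid P$ with $D\le R$ is a product of $s$ positive integers, each at most $Y$. To see this, group its primes greedily, closing a group as soon as its product exceeds $x^\delta$. Fewer than $s$ groups are closed, since $D<x$. Hence $d_R\le d_Y^{\,s}$, and
$$|f|^{2+1/s}\ll d_R^2\,d_Y.$$

Three divisors counted on the right have least common multiple $D\le R^2Y\le x$, and each $D$ arises from at most $7^{\omega(D)}$ triples. For $D\le x$ dividing $P$, there are $O(k^{\omega(D)}x/D)$ integers $n\in I$ with $D\mid\Pi(n)$. Thus
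$$\sum_{n\in I}|f(n)|^{2+1/s}\ll x\sum_{D\mid P}\frac{(7k)^{\omega(D)}}D\ll x(\log x)^{7k}.$$
Hölder's inequality and (11) now give
$$\#\mathcal E\ge\frac{\big(\sum_{n\in\mathcal E}f(n)^2\big)^{2s+1}}{\big(\sum_{n\in I}|f(n)|^{2+1/s}\big)^{2s}}\gg x(\log x)^{-23sk}.$$

Since $x\asymp q$, each class modulo $q$ contains $O(1)$ elements of $I$. So (10) holds for $\gg q(\log q)^{-23sk}$ classes. Here $k\le C_0e^{cm}$, and $s$ does not depend on $m$. **This proves Theorem 2.** ∎
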